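\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\LH}{\mathcal{LH}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Dcat}{\mathbf{D}}
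\newcommand{\Kcat}{\mathbf{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\eff}{eff}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cone}{cone}

\title{The resolving completion via left exact functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{resolving subcategory, exact category, left heart, Gabriel--Quillen embedding, derived category}
\subjclass[2020]{18G10, 18G80, 18E10, 18E35}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lawson, Letz and Sauter on the resolving completion of an exact category. Both of their models are the intersection of the right bounded derived category with the category of left exact functors. The universal property is provided by the restricted Yoneda functor.
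\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Many derived equivalences in representation theory, geometry and functional analysis come from the inclusion of a resolving subcategory; see \cite{HvR20}. So it is natural to ask for the largest exact category in which a given exact category $\cE$ is resolving. Lawson, Letz and Sauter \cite{LLS26} call it the \emph{resolving completion} of $\cE$, and they provide two models:
\begin{itemize}
\item The subcategory $\LH(\cE)$ of the derived category $\Dcat(\cE)$ is cut out by acyclicity conditions, one of which goes back to \cite{Rum21}. It extends the hearts of \cite{Hub95,Sch99,HKvRW23} to categories without kernels; for recent work on categories with kernels see \cite{LW26}.
\item The subcategory $\cR(\cE)$ of $\Mod\cE/\Eff\cE$ is given by the functors that admit an $\Ext_\cE$-resolution. It builds on the left quotient category of \cite{Rum20}; see also \cite{Nor24}.
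\end{itemize}
In Theorem~\ref{thm:main} we reprove their main result:

\begin{introthm}[\cite{LLS26}]\label{thm:A}
For every small, weakly idempotent complete exact category $\cE$, the exact categories $\LH(\cE)$ and $\cR(\cE)$ are equivalent, and each of them is a resolving completion of $\cE$.
\end{introthm}

In \cite{LLS26} the models are treated separately. Each is shown to be an exact category that does not change under resolving extensions of $\cE$, and the equivalence is deduced at the end. This takes comparison and horseshoe lemmas for $\Ext_\cE$-resolutions, Dyer's theorem \cite{Dye}, the derived equivalence of \cite{HvR20} and the localization theory of \cite{HvR19}.

We need none of these. Instead we work throughout with one abelian category, namely the category $\cA\simeq\Mod\cE/\Eff\cE$ of left exact functors on $\cE$. The proof has two parts:
\begin{itemize}
\item The functor $\Dcat^-(\cE)\to\Dcat(\cA)$ is fully faithful, and both models are the intersection $\cA\cap\Dcat^-(\cE)$. This yields the two exact structures and the equivalence at once.
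\item When $\cE$ is resolving in $\cF$, the functor $M\mapsto\Hom_\cF(-,M)|_\cE$ embeds $\cF$ into this intersection. By Yoneda's lemma there is no other embedding extending that of $\cE$.
\end{itemize}

Both tools are classical, and our contribution is the observation that they suffice. The full faithfulness is an instance of the dual of Keller's criterion \cite[Theorem~12.1]{Kel96}; we include a direct proof. The restricted Yoneda functor is familiar for categories with enough projectives, see \cite{Eno17} and \cite[Section~6]{LLS26}, and our use of it is in the spirit of the comparison lemma for sites \cite[Expos\'e~III]{SGA4}. Describing objects with a resolution by means of the derived category is the idea behind pseudo-coherence \cite[Expos\'e~I]{SGA6}. Apart from basic facts on exact and derived categories, the proof relies only on the Gabriel--Quillen embedding.

We close with two complements that are not needed for Theorem~\ref{thm:A}: the finitely resolving completion, and the description of $\cR(\cE)$ as a category of fractions.

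\section{Local exactness and resolving subcategories}

In this section we fix the terminology and translate the acyclicity condition of \cite{LLS26} into exactness in an abelian category.

\subsection{Exact categories}

Our reference for exact categories is \cite{Bue10}; we speak of inflations, deflations and conflations. Subcategories are full, additive and closed under isomorphisms. An exact category is \emph{weakly idempotent complete} if every split epimorphism has a kernel. In such a category
\begin{equation}\label{eq:wic}
gf \text{ is a deflation}\quad\Longrightarrow\quad g\text{ is a deflation;}
\end{equation}
see \cite[Proposition~7.6]{Bue10}.

A functor $i\colon\cF\to\cG$ between exact categories is a \emph{fully exact embedding} if it is fully faithful and exact, and every $\cG$-conflation $iL\to G\to iN$ is equivalent, as an extension, to the image of an $\cF$-conflation $L\to M\to N$. Then $\cF$ can be identified with an extension-closed subcategory of $\cG$ carrying the induced exact structure, that is, with a \emph{fully exact subcategory}. In \cite{LLS26} embeddings are also injective on objects; this can always be arranged by adding isomorphic copies of objects to the target.

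A fully exact subcategory $\cE\subseteq\cF$ is \emph{resolving} if
\begin{enumerate}
\item[(R1)] every object of $\cF$ is the target of an $\cF$-deflation with source in $\cE$; and
\item[(R2)] every $\cF$-deflation between objects of $\cE$ has its kernel in $\cE$, and hence is an $\cE$-deflation.
\end{enumerate}
Iterating (R1), we obtain for each $M\in\cF$ a sequence
\begin{equation}\label{eq:resolution}
\cdots\to X^{-2}\to X^{-1}\to X^0\to M\to 0\qquad\text{with } X^n\in\cE
\end{equation}
that is spliced from $\cF$-conflations.

\subsection{Left exact functors}

\emph{From now on $\cE$ is a small, weakly idempotent complete exact category.} Let $\Mod\cE$ be the category of additive functors from $\cE^{\mathrm{op}}$ to abelian groups. We identify the objects of $\cE$ with the functors they represent, so that $\sF(A)=\Hom(A,\sF)$ for $A\in\cE$. A functor $\sF$ is \emph{locally effaceable} if for every $x\colon A\to\sF$ with $A\in\cE$ there is an $\cE$-deflation $p\colon B\to A$ with $xp=0$. These functors form the subcategory $\Eff\cE$. We write $\cA\subseteq\Mod\cE$ for the subcategory of functors that send conflations to left exact sequences.

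We use the Gabriel--Quillen embedding in the following form; see \cite[Appendix~A]{Kel90}, \cite[Appendix~A]{Bue10} or \cite[Section~2.3]{Kra22}.

\begin{theorem}\label{thm:GQ}
The category $\cA$ is abelian and contains $\cE$ as a fully exact subcategory. The inclusion $\cA\to\Mod\cE$ has an exact left adjoint $Q$ with kernel $\Eff\cE$. In particular, $Q$ is isomorphic to the identity on $\cA$ and induces an equivalence $\Mod\cE/\Eff\cE\to\cA$.
\end{theorem}

\begin{definition}
A sequence $\sF\xrightarrow{f}\sG\xrightarrow{g}\sH$ in $\Mod\cE$ with $gf=0$ is \emph{locally exact} if for every $x\colon A\to\sG$ with $A\in\cE$ and $gx=0$ there are an $\cE$-deflation $p\colon B\to A$ and a morphism $y\colon B\to\sF$ with $xp=fy$.
\end{definition}

For a sequence in $\cE$ this is precisely the condition called \emph{left $\Ext_\cE$-acyclic} in \cite{LLS26}.

\begin{lemma}\label{lem:local}
The following hold:
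\begin{enumerate}
\item A sequence in $\Mod\cE$ is locally exact if and only if $Q$ makes it exact. In particular, a sequence in $\cA$ is exact if and only if it is locally exact.
\item A morphism $f\colon\sF\to\sG$ in $\cA$ is an epimorphism if and only if for every $x\colon A\to\sG$ with $A\in\cE$ there is an $\cE$-deflation $p\colon B\to A$ such that $xp$ factors through $f$.
\item An epimorphism of $\cA$ between objects of $\cE$ is an $\cE$-deflation.
\end{enumerate}
\end{lemma}

\begin{proof}
Local exactness says that the functor $\ker g/\im f$ is locally effaceable. As $Q$ is exact with kernel $\Eff\cE$, this gives (1). Part (2) is the case $\sH=0$. For (3) apply (2) to $x=\mathrm{id}$ and use \eqref{eq:wic}.
\end{proof}

\section{In the right bounded derived category}

A complex $X$ over $\cE$ is \emph{$\cE$-acyclic in degree $n$} if $d_X^{n-1}$ and $d_X^n$ factor as
\[
X^{n-1}\twoheadrightarrow Z^n\rightarrowtail X^n\twoheadrightarrow Z^{n+1}\rightarrowtail X^{n+1}
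\]
into deflations and inflations, with $Z^n\to X^n\to Z^{n+1}$ a conflation. The derived category $\Dcat(\cE)$ is the Verdier quotient of the homotopy category $\Kcat(\cE)$ by the thick subcategory generated by the complexes that are $\cE$-acyclic in all degrees \cite{Nee90}. We write $\Dcat^-(\cE)\subseteq\Dcat(\cE)$ for the subcategory of objects isomorphic to right bounded complexes.

The inclusions $\Kcat(\cE)\subseteq\Kcat(\cA)\subseteq\Kcat(\Mod\cE)$ are full. As $\cE\to\cA$ is exact, it induces a triangle functor $\Dcat(\cE)\to\Dcat(\cA)$. Cohomology $H^n$ is always taken in $\cA$.

\subsection{Comparison with left exact functors}

The next lemma contains the only construction of a complex by hand that we need.

\begin{lemma}\label{lem:kill}
Let $X$ be a right bounded complex over $\cE$, let $C$ be a complex over $\Mod\cE$ that is locally exact in every degree, and let $f\colon X\to C$ be a chain map. Then there are a right bounded complex $W$ over $\cE$ and a chain map $t\colon W\to X$, invertible in $\Dcat(\cE)$, such that $ft$ is null-homotopic.
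\end{lemma}

\begin{proof}
It suffices to factor $f$ as $X\xrightarrow{u}D\xrightarrow{v}C$ with $D$ right bounded and $\cE$-acyclic, for then we can take the canonical map $t\colon\Sigma^{-1}\cone(u)\to X$.

We use descending induction, starting with $D^n=0$ for $n\gg0$. Suppose that $D$, $u$ and $v$ are defined in degrees $>n$, and that $d_D^{n+1}$ has a kernel $j\colon Z\to D^{n+1}$ which is an $\cE$-inflation. Since $d_D^{n+1}u^{n+1}d_X^n=0$, we have $u^{n+1}d_X^n=jw$ for some $w\colon X^n\to Z$. Since $d_C^{n+1}v^{n+1}j=0$, local exactness provides an $\cE$-deflation $p\colon B\to Z$ and a morphism $y\colon B\to C^n$ with $v^{n+1}jp=d_C^ny$. Set
\[
D^n\coloneqq X^n\oplus B,\qquad
d_D^n\coloneqq j\begin{pmatrix}w&p\end{pmatrix},\qquad
u^n\coloneqq\begin{pmatrix}1\\0\end{pmatrix},\qquad
v^n\coloneqq\begin{pmatrix}f^n&y\end{pmatrix}.
\]
Then $v^nu^n=f^n$, and $u$ and $v$ commute with the differentials. The morphism $\begin{pmatrix}w&p\end{pmatrix}$ is an $\cE$-deflation by \eqref{eq:wic}, and its kernel is the kernel of $d_D^n$. So the induction continues, and $D$ is spliced from $\cE$-conflations.
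\end{proof}

\begin{proposition}\label{prop:ff}
The subcategory $\Dcat^-(\cE)\subseteq\Dcat(\cE)$ is triangulated, and the functor $\Dcat^-(\cE)\to\Dcat(\cA)$ is fully faithful.
\end{proposition}

\begin{proof}
Let $X$ and $Y$ be right bounded complexes over $\cE$. Applying Lemma~\ref{lem:kill} to the map $X\to\cone(s)$, we obtain:
\begin{enumerate}
\item[($*$)] For every quasi-isomorphism $s\colon V\to X$ in $\Kcat(\cA)$ there is a morphism $r\colon W\to V$, with $W$ right bounded over $\cE$, such that $sr$ is invertible in $\Dcat(\cE)$.
\end{enumerate}
So every morphism $gs^{-1}\colon X\to Y$ in $\Dcat(\cA)$ equals $(gr)(sr)^{-1}$, and the latter fraction is defined in $\Dcat(\cE)$. Hence the functor is full.

Next let $gs^{-1}\colon X\leftarrow V\to Y$ be a morphism in $\Dcat(\cE)$ that vanishes in $\Dcat(\cA)$. Then $gs'=0$ in $\Kcat(\cA)$ for some quasi-isomorphism $s'\colon V'\to V$. Choose $r$ as in $(*)$ for $ss'$. The morphism $s'r$ lies in $\Kcat(\cE)$, and it is invertible in $\Dcat(\cE)$ because $s$ and $ss'r$ are. As $gs'r=0$, we get $g=0$ in $\Dcat(\cE)$. Hence the functor is faithful.

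In particular, every morphism $X\to Y$ in $\Dcat(\cE)$ is a fraction $X\leftarrow W\to Y$ with $W$ right bounded. So its cone lies in $\Dcat^-(\cE)$.
\end{proof}

\subsection{The left heart}

\begin{definition}[{\cite[Sections~2 and~3]{LLS26}}]
The category $\LH(\cE)\subseteq\Dcat(\cE)$ consists, up to isomorphism, of the complexes that are $\cE$-acyclic in positive degrees and locally exact in negative degrees. Its conflations are the sequences $L\to M\to N$ that extend to an exact triangle in $\Dcat(\cE)$.

An \emph{$\Ext_\cE$-resolution} is a complex over $\cE$ that is zero in positive degrees and locally exact in negative degrees.
\end{definition}

That these conflations form an exact structure will be part of Proposition~\ref{prop:equivalence}.

\begin{lemma}\label{lem:heart}
Every object of $\LH(\cE)$ is isomorphic to an $\Ext_\cE$-resolution, and
\[
\LH(\cE)=\{X\in\Dcat^-(\cE)\mid H^n(X)=0\text{ for }n\neq0\}.
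\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}(1), a complex $X$ over $\cE$ is locally exact in degree $n$ if and only if $H^n(X)=0$. If $X$ is $\cE$-acyclic in positive degrees, then $\ker d_X^0\in\cE$, and the inclusion of the truncation $\cdots\to X^{-1}\to\ker d_X^0\to0$ into $X$ is invertible in $\Dcat(\cE)$. This gives the first claim and the inclusion $\subseteq$.

Conversely, let $X$ be right bounded with $H^n(X)=0$ for $n\neq0$, and let $Z^n$ be the kernel of $d_X^n$ in $\cA$. For $n\geq0$ the morphism $X^n\to Z^{n+1}$ is an epimorphism. If $Z^{n+1}\in\cE$, then it is an $\cE$-deflation by Lemma~\ref{lem:local}(3), and so $Z^n\in\cE$. By descending induction $X$ is $\cE$-acyclic in positive degrees.
\end{proof}

\section{In the Gabriel--Quillen embedding}

We now turn to the second model. We identify it with the first, and we show that it receives every resolving extension of $\cE$.

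\begin{definition}[{\cite[Introduction, Sections~4 and~5]{LLS26}}]\label{def:R}
Let $\cP(\cE)\subseteq\Mod\cE$ consist of the functors $\coker(d_X^{-1})$, where $X$ is an $\Ext_\cE$-resolution. Then $\cR(\cE)$ is the subcategory of $\cA\simeq\Mod\cE/\Eff\cE$ of objects isomorphic to $Q\sF$ for some $\sF\in\cP(\cE)$. Its conflations are the short exact sequences of $\cA$ with terms in $\cR(\cE)$.
\end{definition}

Since $Q$ is exact, $Q\coker(d_X^{-1})=H^0(X)$. So by Lemma~\ref{lem:local}(1), an object $\sF\in\cA$ lies in $\cR(\cE)$ if and only if there is an exact sequence
\begin{equation}\label{eq:R}
\cdots\to X^{-2}\to X^{-1}\to X^0\to\sF\to0\qquad\text{in $\cA$ with } X^n\in\cE.
\end{equation}

\begin{proposition}\label{prop:equivalence}
The categories $\LH(\cE)$ and $\cR(\cE)$ are exact, and $H^0\colon\LH(\cE)\to\cR(\cE)$ is an equivalence of exact categories that restricts to the identity on $\cE$. Moreover, $\cR(\cE)$ is extension-closed in $\cA$, and $\cE$ is resolving in $\cR(\cE)$.
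\end{proposition}

\begin{proof}
Via $H^0$ we identify $\cA$ with the subcategory of $\Dcat(\cA)$ of complexes with cohomology in degree $0$ only. A sequence in $\cA$ is short exact if and only if it extends to an exact triangle in $\Dcat(\cA)$.

By Proposition~\ref{prop:ff}, the category $\Dcat^-(\cE)$ is triangle equivalent to its essential image $\cT\subseteq\Dcat(\cA)$, which is a triangulated subcategory. By Lemma~\ref{lem:heart}, this equivalence restricts to
\[
\LH(\cE)\xrightarrow{\ \simeq\ }\cA\cap\cT=\cR(\cE).
\]
As $\cT$ is closed under extensions in $\Dcat(\cA)$, so is $\cR(\cE)$ in $\cA$; hence $\cR(\cE)$ is an exact category. A triangle equivalence preserves and reflects exact triangles, so the conflations of $\LH(\cE)$ correspond to those of $\cR(\cE)$.

Finally, $\cE$ is fully exact in $\cR(\cE)$ because it is so in $\cA$. In \eqref{eq:R} the kernel of $X^0\to\sF$ again lies in $\cR(\cE)$, which gives (R1). Lemma~\ref{lem:local}(3) gives (R2).
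\end{proof}

\begin{proposition}\label{prop:yoneda}
Let $\cF$ be an exact category that contains $\cE$ as a resolving subcategory. Then
\[
h\colon\cF\to\cR(\cE),\qquad M\mapsto\Hom_\cF(-,M)|_\cE
\]
is a fully exact embedding that restricts to the identity on $\cE$. Every fully faithful additive functor $i\colon\cF\to\cR(\cE)$ with $i|_\cE\cong h|_\cE$ is isomorphic to $h$.
\end{proposition}

\begin{proof}
As $\cE$-conflations are $\cF$-conflations, $hM$ lies in $\cA$. Clearly $hA=A$ for $A\in\cE$.

\smallskip\noindent
\emph{Step 1: The functor $h$ is exact and takes values in $\cR(\cE)$.}
Let $L\to M\to N$ be an $\cF$-conflation. Then $0\to hL\to hM\to hN$ is exact. Given $x\colon A\to N$ with $A\in\cE$, let $P\to A$ be the pullback of $M\to N$ along $x$, and choose an $\cF$-deflation $B\to P$ with $B\in\cE$. The composite $p\colon B\to A$ is an $\cE$-deflation by (R2), and $xp$ factors through $M$. So $hM\to hN$ is an epimorphism by Lemma~\ref{lem:local}(2). Thus $h$ is exact, and it turns \eqref{eq:resolution} into a sequence of the form \eqref{eq:R}.

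\smallskip\noindent
\emph{Step 2: The functor $h$ is fully faithful.}
In \eqref{eq:resolution} the object $M$ is the cokernel of $X^{-1}\to X^0$ in $\cF$, and by Step~1 the object $hM$ is its cokernel in $\cA$. So $h$ identifies $\Hom_\cF(M,N)$ and $\Hom_\cA(hM,hN)$, both being the kernel of $hN(X^0)\to hN(X^{-1})$.

\smallskip\noindent
\emph{Step 3: Every short exact sequence $0\to hL\to\sG\to hN\to0$ comes from $\cF$.}
Choose an $\cF$-conflation $K\to B\to N$ with $B\in\cE$. By Lemma~\ref{lem:local}(2), after precomposing $B\to N$ with an $\cE$-deflation, we may assume that $B\to hN$ lifts to $\sG$. The lift restricts to a morphism $hK\to hL$, which by Step~2 is $h(u)$ for some $u\colon K\to L$. So the given sequence is the pushout of $hK\to B\to hN$ along $h(u)$. Exact functors preserve pushouts of conflations. Hence it is equivalent to the image of the pushout of $K\to B\to N$ along $u$.

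\smallskip\noindent
\emph{Step 4: Uniqueness.}
Naturally in $A\in\cE$ and $M\in\cF$ we have
\[
(iM)(A)=\Hom_\cA(A,iM)\cong\Hom_\cA(iA,iM)\cong\Hom_\cF(A,M)=(hM)(A).\qedhere
\]
\end{proof}

\section{The universal property}

It remains to combine the two propositions of the previous section.

\begin{definition}[{\cite[Section~6]{LLS26}}]\label{def:completion}
An exact category $\cR$ containing $\cE$ as a resolving subcategory is a \emph{resolving completion} of $\cE$ if the following holds: Whenever $\cE$ is resolving in an exact category $\cF$, the inclusion $\cE\to\cR$ extends to a fully exact embedding $\cF\to\cR$, and the extension is unique up to natural isomorphism.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\cE$ be a small, weakly idempotent complete exact category. Then $\LH(\cE)$ and $\cR(\cE)$ are resolving completions of $\cE$, and $H^0\colon\LH(\cE)\to\cR(\cE)$ is an equivalence of exact categories that restricts to the identity on $\cE$.
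\end{theorem}

\begin{proof}
By Proposition~\ref{prop:equivalence}, the category $\cE$ is resolving in $\cR(\cE)$, and Proposition~\ref{prop:yoneda} is the universal property. Both carry over to $\LH(\cE)$ along the equivalence of Proposition~\ref{prop:equivalence}.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\begin{remark}
If $\cF$ is weakly idempotent complete, then its image in $\cR(\cE)$ is again resolving. Indeed, (R1) is inherited from $\cE$. For (R2), let $g\colon M\to N$ be such that $h(g)$ is an epimorphism. As in Step~3, some $\cF$-deflation $B\to N$ factors through $g$. So $g$ is a deflation by \eqref{eq:wic}, and $\ker h(g)=h(\ker g)$.

The assumption on $\cF$ is needed here. Let $\cE$ consist of the free modules of finite rank over $k[x]/(x^2)$, for a field $k$, so that $\cR(\cE)$ is the category of finitely generated modules. Let $\cF\subseteq\cR(\cE)$ consist of $0$ and the modules with a non-zero free summand. Then $\cE$ is resolving in $\cF$, but $\cF$ violates (R2) in $\cR(\cE)$ since $k\notin\cF$.
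\end{remark}

\subsection{The finitely resolving completion}

A resolving subcategory is \emph{finitely resolving} if \eqref{eq:resolution} can always be chosen bounded. Using this notion in Definition~\ref{def:completion} gives the \emph{finitely resolving completion}. Let $\LH^b(\cE)\subseteq\LH(\cE)$ and $\cR^b(\cE)\subseteq\cR(\cE)$ be the subcategories given by the bounded $\Ext_\cE$-resolutions. We recover the bounded results of \cite[Section~6]{LLS26}:

\begin{corollary}
The functor $H^0$ restricts to an equivalence $\LH^b(\cE)\to\cR^b(\cE)$ of fully exact subcategories, and both are finitely resolving completions of $\cE$.
\end{corollary}

\begin{proof}
Let $\cR_n$ consist of the objects that admit a sequence \eqref{eq:R} with $X^m=0$ for $m<-n$. We show by the usual horseshoe argument that $\cR_n$ is extension-closed in $\cA$. This holds for $\cR_0=\cE$. For $n\geq1$ let $0\to\sF\to\sG\to\sH\to0$ be exact with $\sF,\sH\in\cR_n$. Choose epimorphisms $A\to\sF$ and $B\to\sH$ with $A,B\in\cE$ and kernels in $\cR_{n-1}$. Precomposing the second with an $\cE$-deflation extends its kernel by an object of $\cE$, so by induction the kernel stays in $\cR_{n-1}$. Hence we may assume that $B\to\sH$ lifts to $\sG$. Then $A\oplus B\to\sG$ is an epimorphism whose kernel is an extension of the two kernels. So $\sG\in\cR_n$.

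Thus $\cR^b(\cE)=\bigcup_n\cR_n$ is fully exact in $\cR(\cE)$, and $\cE$ is finitely resolving in it. If $\cE$ is finitely resolving in $\cF$, then the exact functor $h$ takes values in $\cR^b(\cE)$. The claim now follows from Propositions~\ref{prop:equivalence} and~\ref{prop:yoneda}.
\end{proof}

\subsection{A category of fractions}

In \cite[Section~5]{LLS26} the category $\cR(\cE)$ is written as a quotient $\cP(\cE)/\eff\cE$. This quotient is regarded as a full subcategory of $\Mod\cE/\Eff\cE$, and its exact structure is taken from there. Lemma~\ref{lem:kill} also yields a description of this subcategory by fractions.

\begin{proposition}
Let $S$ be the class of morphisms in $\cP(\cE)$ with locally effaceable kernel and cokernel. Then $Q$ induces an equivalence $\cP(\cE)[S^{-1}]\to\cR(\cE)$.
\end{proposition}

\begin{proof}
The functor is essentially surjective by definition. The Serre quotient $\cA$ is the category of right fractions of $\Mod\cE$ for the morphisms inverted by $Q$. By the cofinality criterion \cite[Lemma~1.2.5]{Kra22}, full faithfulness therefore follows from this statement: For every $s\colon\sG\to\sF$ inverted by $Q$ with $\sF\in\cP(\cE)$, there is $\bar r\colon\sF'\to\sG$ with $\sF'\in\cP(\cE)$ and $s\bar r\in S$.

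Let $\sF=\coker(d_X^{-1})$ for an $\Ext_\cE$-resolution $X$, and let $\pi\colon X\to\sF$ be the augmentation. The complex $\cone(s)$ is locally exact. Applying Lemma~\ref{lem:kill} to $X\to\sF\to\cone(s)$, we get $t\colon W\to X$ and $r\colon W\to\sG$ with $sr=\pi t$ in $\Kcat(\Mod\cE)$. Truncating as in Lemma~\ref{lem:heart}, we may assume that $W$ is an $\Ext_\cE$-resolution. Then $r$ induces $\bar r\colon\coker(d_W^{-1})\to\sG$, and $Q(s\bar r)=H^0(t)$ is invertible.
\end{proof}

A functor is \emph{effaceable} if it is the cokernel in $\Mod\cE$ of an $\cE$-deflation. In \cite[Section~4.2]{LLS26} the quotient by the category $\eff\cE$ of these functors is introduced via right fractions whose denominators have effaceable kernel and cokernel. The next example shows that these denominators do not suffice in general to obtain a full subcategory of $\Mod\cE/\Eff\cE$. This is why we follow the introduction of \cite{LLS26} and take the subcategory as the definition.

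\begin{example}
Let $\Lambda=\ZZ[\varepsilon]/(\varepsilon^2)$. Let $\cE$ consist of the $\Lambda$-modules $T$ that are free of finite rank over $\ZZ$ and for which $\ker\varepsilon/\varepsilon T$ is finite. This category is closed under extensions and kernels of surjections, and we take the short exact sequences as conflations. Since $\Lambda\in\cE$, exact sequences of modules in $\cE$ are locally exact. So free resolutions show that every finitely presented functor lies in $\cP(\cE)$.

For $n\geq1$ let $T_n\in\cE$ have the $\ZZ$-basis $u,v$ with $\varepsilon u=nv$ and $\varepsilon v=0$. Let $p\colon\Lambda^2\to T_2$ be a surjection, and define $x\colon T_2\to\Lambda$ by $x(u)=\varepsilon$ and $x(v)=0$. Taking cokernels in $\Mod\cE$ gives an exact sequence
\[
\sE\coloneqq\coker(p)\xrightarrow{\ \iota\ }\sG\coloneqq\coker(xp)\xrightarrow{\ q\ }\coker(x)\to0.
\]
As $\sE$ is effaceable, $q\in S$. We claim that there is no $t\colon\sF\to\sG$ in $\cP(\cE)$ for which $qt$ has effaceable kernel and cokernel. So $q$ has no inverse among the fractions in question.

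Suppose that $t$ exists, and set $\sK\coloneqq\ker(qt)$. The morphism $\varphi\coloneqq\begin{pmatrix}t&\iota\end{pmatrix}\colon\sF\oplus\sE\to\sG$ has cokernel $\coker(qt)$, which has a finite resolution by representable functors. So $\im\varphi$ is finitely presented and $\ker\varphi$ is finitely generated. By the exact sequence $0\to\ker\iota\to\ker\varphi\to\sK\to0$, also $\ker\iota$ is finitely generated.

Now $\ker\iota$ is the image of $\Hom_\Lambda(-,\ZZ v)$ in $\sE$, where $\ZZ v=\ker x\subseteq T_2$. Hence there is $\psi\colon T\to\ZZ v$ with $T\in\cE$ such that every morphism $T_n\to\ZZ v$ has the form $\psi\alpha+p\chi$. Let $c$ be the order of $\ker\varepsilon/\varepsilon T$, set $n=2c$, and consider the morphism with $u\mapsto v$ and $v\mapsto0$. Then
\[
v=\psi\alpha(u)+p\chi(u).
\]
From $\varepsilon\chi(u)\in n\Lambda^2$ we get $\chi(u)\in n\Lambda^2+\varepsilon\Lambda^2$, so $p\chi(u)\in2T_2$. From $\varepsilon\alpha(u)\in nT\cap\varepsilon T\subseteq2\varepsilon T$ we get $\alpha(u)\in2T+\ker\varepsilon$. As $\psi$ vanishes on $\varepsilon T$, it vanishes on $\ker\varepsilon$, and so $\psi\alpha(u)\in2T_2$. This contradicts $v\notin2T_2$.
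\end{example}

\begin{thebibliography}{HKvRW23}

\bibitem[B\"uh10]{Bue10}
T.~B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28} (2010), 1--69.

\bibitem[Dye]{Dye}
M.~J. Dyer, \emph{Exact subcategories of triangulated categories}, preprint, \url{https://www3.nd.edu/~dyer/papers/extri.pdf}.

\bibitem[Eno17]{Eno17}
H.~Enomoto, \emph{Classifying exact categories via Wakamatsu tilting}, J. Algebra \textbf{485} (2017), 1--44.

\bibitem[HKvRW23]{HKvRW23}
R.~Henrard, S.~Kvamme, A.-C. van Roosmalen, and S.-A. Wegner, \emph{The left heart and exact hull of an additive regular category}, Rev. Mat. Iberoam. \textbf{39} (2023), 439--494.

\bibitem[HvR19]{HvR19}
R.~Henrard and A.-C. van Roosmalen, \emph{Localizations of (one-sided) exact categories}, preprint, 2019.

\bibitem[HvR20]{HvR20}
R.~Henrard and A.-C. van Roosmalen, \emph{Preresolving categories and derived equivalences}, preprint, 2020.

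\bibitem[Hub95]{Hub95}
A.~Huber, \emph{Mixed motives and their realization in derived categories}, Lecture Notes in Math., vol. 1604, Springer, 1995.

\bibitem[Kel90]{Kel90}
B.~Keller, \emph{Chain complexes and stable categories}, Manuscripta Math. \textbf{67} (1990), 379--417.

\bibitem[Kel96]{Kel96}
B.~Keller, \emph{Derived categories and their uses}, Handbook of algebra, vol.~1, North-Holland, 1996, pp.~671--701.

\bibitem[Kra22]{Kra22}
H.~Krause, \emph{Homological theory of representations}, Cambridge Stud. Adv. Math., vol. 195, Cambridge University Press, 2022.

\bibitem[LLS26]{LLS26}
M.~Lawson, J.~C. Letz, and J.~Sauter, \emph{The resolving completion of an exact category}, 2026, arXiv:2603.13022.

\bibitem[LW26]{LW26}
M.~M. Lawson and S.~A. Wegner, \emph{Homological surrogates in topological and bornological analysis}, 2026, arXiv:2609.40304.

\bibitem[Nee90]{Nee90}
A.~Neeman, \emph{The derived category of an exact category}, J. Algebra \textbf{135} (1990), 388--394.

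\bibitem[Nor24]{Nor24}
A.~Nordskova, \emph{A note on abelian envelopes}, 2024, arXiv:2410.02019.

\bibitem[Rum20]{Rum20}
W.~Rump, \emph{The abelian closure of an exact category}, J. Pure Appl. Algebra \textbf{224} (2020).

\bibitem[Rum21]{Rum21}
W.~Rump, \emph{The acyclic closure of an exact category and its triangulation}, J. Algebra \textbf{565} (2021).

\bibitem[Sch99]{Sch99}
J.-P. Schneiders, \emph{Quasi-abelian categories and sheaves}, M\'em. Soc. Math. Fr. (N.S.) \textbf{76} (1999).

\bibitem[SGA4]{SGA4}
M.~Artin, A.~Grothendieck, and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome~1}, Lecture Notes in Math., vol. 269, Springer, 1972.

\bibitem[SGA6]{SGA6}
P.~Berthelot, A.~Grothendieck, and L.~Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch}, Lecture Notes in Math., vol. 225, Springer, 1971.

\end{thebibliography}

\end{document}
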